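\documentclass[11pt, a4paper]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}

\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title[Bi-Perron numbers and the trace form]{Bi-Perron numbers, bipartite graphs\\ and the trace form}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Liechti and Pankau showed that, up to taking powers, Thurston's construction and bipartite Coxeter
transformations both produce exactly the bi-Perron numbers with real or unimodular Galois conjugates.
We give a short and elementary proof of their theorem, in which the required graph is read off from
an orthogonal basis for the trace form of a number field.
\end{abstract}

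\maketitle

\section{Introduction}

\noindent
It is usually easier to find arithmetic restrictions on a geometric invariant than to realise the numbers
that obey them. This note concerns a case where the realisation takes little more than
Gram--Schmidt orthogonalisation.
\medskip

\noindent
Call a real algebraic unit~$\lambda>1$ \emph{bi-Perron} if its other Galois conjugates~$\mu$
satisfy~$\lambda^{-1}<|\mu|<\lambda$, with at most one exception, which must be~$\lambda^{-1}$
or~$-\lambda^{-1}$. Fried~\cite{Fried} proved that pseudo-Anosov stretch factors are bi-Perron,
and asked whether the converse holds up to powers. Pankau~\cite{Pankau} confirmed this for Salem numbers,
using Thurston's construction. Liechti and Pankau then determined exactly how far that construction reaches.

\begin{thm}[{\cite[Theorem~1]{LP}}]
\label{main}
Let~$\lambda$ be a bi-Perron number. Each of the following conditions implies the other two.
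\begin{enumerate}
\item[(a)] Every Galois conjugate of~$\lambda$ lies in~$\mathbf{S}^1\cup\mathbf{R}$.
\item[(b)] Thurston's construction yields a pseudo-Anosov homeomorphism with stretch factor~$\lambda^k$,
for some integer~$k\ge1$.
\item[(c)] There is a bipartite Coxeter diagram with simple edges whose bipartite Coxeter transformation
has spectral radius~$\lambda^k$, for some integer~$k\ge1$.
\end{enumerate}
\end{thm}

\noindent
We give a simpler proof of this theorem. Apart from textbook algebra and surface topology, the only result
we quote is Thurston's construction itself, which is needed to state~(b).
\medskip

\noindent
The main difficulty is to pass from~(a) to a bipartite graph with spectral radius~$\lambda^k+\lambda^{-k}$.
The proof in~\cite{LP}, which follows~\cite{Pankau} and is the only one we know of, goes through a symmetric
integer matrix. It obtains a rational symmetric matrix from a theorem of Estes~\cite{Estes},
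makes an eigenvector positive by the density of~$\mathrm{O}(n,\mathbf{Q})$ in~$\mathrm{O}(n)$,
analyses the powers of a block matrix of twice the size, and concludes with a result of Hoffman~\cite{Hoffman}.
Our observation is that the symmetric matrix can be skipped. In an orthogonal basis for the trace form,
multiplication by~$\lambda^k+\lambda^{-k}$ is already symmetric up to a positive diagonal factor, and a graph
can absorb this factor into the sizes of its vertex classes. The basis elements are themselves the entries of an
eigenvector, so changing their signs makes it positive.
\medskip

\noindent
The way back to~(a) also becomes shorter. In~\cite[Proposition~5]{LP}, the
fields~$\mathbf{Q}(\lambda^k+\lambda^{-k})$ are compared by a case analysis. We replace it with
Lemma~\ref{roots}, which treats one Galois conjugate at a time.
\medskip

\noindent
Several ideas come from earlier work. From~\cite{Pankau, LP} we keep the order of the implications, the
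target~$\lambda^k+\lambda^{-k}$, and the two roles of the exponent: it is large to ensure positivity and
divisible to ensure integrality. Trace forms are a classical tool for prescribing eigenvalues of symmetric
matrices, see for instance~\cite{Bender, BEG}. The last step in the proof of Proposition~\ref{graph}
is a bipartite version of the fact, found in McKee and Smyth~\cite{MS}, that a nonnegative symmetrisable integer
matrix is the quotient matrix of an equitable partition of a graph. The two lemmas of
Section~\ref{geometry_sec} are known, and their proofs are included for completeness.
\medskip

\noindent
\textsc{Organisation}.
Section~\ref{arithmetic_sec} contains the arithmetic and the construction of the graph.
Section~\ref{geometry_sec} passes from graphs to Coxeter transformations and to surfaces,
and ends with the proof of Theorem~\ref{main}.

\section{Bi-Perron numbers and bipartite graphs}
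\label{arithmetic_sec}

\noindent
We first check that condition~(a) can be tested on a power. The underlying fact, that distinct conjugates
have distinct powers, is well known; compare~\cite[Lemma~4]{LP}, which is taken from Strenner~\cite{Strenner}.

\begin{lem}
\label{roots}
Let~$\mu$ be a Galois conjugate of a bi-Perron number~$\lambda$. If~$\mu^k$ lies
in~$\mathbf{S}^1\cup\mathbf{R}$ for some integer~$k\ge1$, then so does~$\mu$.
\end{lem}

\begin{proof}
If~$|\mu^k|=1$, then~$|\mu|=1$. If~$\mu^k$ is real, then~$\overline{\mu}^k=\mu^k$.
Choose an automorphism~$\tau$ of~$\overline{\mathbf{Q}}$ with~$\tau(\mu)=\lambda$.
Then~$\tau(\overline{\mu})^k=\lambda^k$, so~$\tau(\overline{\mu})$ is a conjugate of~$\lambda$ of
modulus~$\lambda$. The only such conjugate is~$\lambda=\tau(\mu)$, and hence~$\overline{\mu}=\mu$.
\end{proof}

\noindent
Our graphs are finite and have neither loops nor multiple edges. The spectral radius of a graph is that of
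its adjacency matrix. The next proposition is the heart of the proof.

\begin{prop}
\label{graph}
If the Galois conjugates of a bi-Perron number~$\lambda$ lie in~$\mathbf{S}^1\cup\mathbf{R}$,
then~$\lambda^k+\lambda^{-k}$ is the spectral radius of a connected bipartite graph for some integer~$k\ge1$.
\end{prop}

\begin{proof}
Throughout the proof,~$k$ is even. Put~$r_k=\lambda^k+\lambda^{-k}$ and~$K=\mathbf{Q}(r_2)\subset\mathbf{R}$.
The~$r_k$ are algebraic integers because~$\lambda$ is a unit, and they lie in~$K$ because~$r_0=2$
and~$r_{k+2}=r_2r_k-r_{k-2}$. Every embedding~$\sigma\colon K\to\mathbf{C}$ extends to~$\mathbf{Q}(\lambda)$,
so there is a conjugate~$\mu$ of~$\lambda$ with
\begin{equation}
\label{embedding}
\sigma(r_k)=\mu^k+\mu^{-k}\quad\text{for all even }k.
\end{equation}
As~$\mu\in\mathbf{S}^1\cup\mathbf{R}$, this shows that every~$\sigma$ is real.
Let~$\Tr=\sum_\sigma\sigma\colon K\to\mathbf{Q}$ be the trace. It maps algebraic integers to~$\mathbf{Z}$,
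and the bilinear form~$\Tr(xy)$ is positive definite, since~$\Tr(x^2)=\sum_\sigma\sigma(x)^2$.
\medskip

\noindent
\emph{Step 1: the basis.}
Choose a~$\mathbf{Q}$-basis~$e_1,\dots,e_n$ of~$K$ that is orthogonal for this form. Multiply each~$e_i$ by a
nonzero integer so that it becomes an algebraic integer with~$e_i>0$; the signs of its other conjugates
do not matter. Define the integers
\[ d_i=\Tr(e_i^2)>0, \qquad t_{ij}=t_{ji}=\Tr(r_ke_ie_j), \]
of which only the~$t_{ij}$ depend on~$k$. By orthogonality,
\begin{equation}
\label{eigen}
r_k\,e_i=\sum_{j=1}^n\frac{t_{ij}}{d_j}\,e_j .
\end{equation}

\noindent
\emph{Step 2: positivity.}
If~$\sigma$ is not the inclusion, then~$\sigma(r_2)\ne r_2$, so the conjugate~$\mu$ in~\eqref{embedding}
is none of~$\lambda$,~$\lambda^{-1}$ and~$-\lambda^{-1}$. Thus~$\lambda^{-1}<|\mu|<\lambda$,
and~$\lambda^{-k}\sigma(r_k)\to0$ as~$k\to\infty$. Since~$\lambda^{-k}r_k\to1$, we obtain
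\[ \lambda^{-k}t_{ij}=\sum_\sigma\lambda^{-k}\sigma(r_k)\,\sigma(e_ie_j)\longrightarrow e_ie_j>0. \]
Hence all the~$t_{ij}$ are positive once~$k$ is large.
\medskip

\noindent
\emph{Step 3: divisibility.}
Let~$d=d_1\cdots d_n$. The unit~$\lambda$ is invertible in~$\mathbf{Z}[\lambda]$, and the
ring~$\mathbf{Z}[\lambda]/d\mathbf{Z}[\lambda]$ is finite. So there are arbitrarily large even~$k$
with~$\lambda^k\equiv\lambda^{-k}\equiv1$ modulo~$d$. Fix one for which all the~$t_{ij}$ are positive.
Then~$s=(r_k-2)/d$ is an algebraic integer in~$K$, and
\[ t_{ij}=2\Tr(e_ie_j)+d\Tr(se_ie_j). \]
The first summand is~$2d_i$ if~$i=j$ and zero otherwise. Therefore both~$d_i$ and~$d_j$ divide~$t_{ij}$.
\medskip

\noindent
\emph{Step 4: the graph.}
Let~$N>0$ be a common multiple of the~$t_{ij}$. As vertices, take disjoint sets~$V_1,\dots,V_n,W_1,\dots,W_n$
with~$|V_i|=|W_i|=N/d_i$. For each ordered pair~$(i,j)$, cut~$V_i$ into blocks of size~$t_{ij}/d_i$ and~$W_j$
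into blocks of size~$t_{ij}/d_j$. There are~$N/t_{ij}$ blocks on either side. Pair them off, and join each
vertex of a block to all the vertices of its partner block.
\medskip

\noindent
In the resulting bipartite graph, a vertex of~$V_i$ has~$t_{ij}/d_j$ neighbours in~$W_j$, and a vertex
of~$W_i$ has~$t_{ji}/d_j=t_{ij}/d_j$ neighbours in~$V_j$. By~\eqref{eigen}, the function with value~$e_i$
on~$V_i\cup W_i$ is a positive eigenvector of the adjacency matrix, with eigenvalue~$r_k$. The same holds on
each connected component. For a nonnegative matrix, the eigenvalue of a positive eigenvector is the
spectral radius, so any component has the required property.
\end{proof}

\begin{example}
Let~$\lambda\approx1.8832$ be the Salem number with~$\lambda+\lambda^{-1}=1+\sqrt2$, so that~$r_2=1+2\sqrt2$.
For~$e_1=1$ and~$e_2=\sqrt2$ we have~$d_1=2$ and~$d_2=4$. The exponent~$k=2$ gives~$t_{11}=2$,~$t_{12}=8$
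and~$t_{22}=4$, which already have the positivity and divisibility needed in Step~4. With~$N=8$, we obtain two copies
of the complete bipartite graph~$K_{2,4}$ joined by a perfect matching. This is the Cartesian product
of~$K_{2,4}$ with an edge, whose spectral radius is indeed~$\sqrt8+1$.
\end{example}

\section{Coxeter transformations and products of multitwists}
\label{geometry_sec}

\subsection{The bipartite Coxeter transformation}

\noindent
A bipartite Coxeter diagram with simple edges is a bipartite graph~$\Gamma$ whose edges all carry the
weight~$3$. Let~$V$ and~$W$ be its two vertex classes. In Tits' representation on~$\mathbf{R}^{V\cup W}$, the
reflection at a vertex~$v$ replaces the coordinate~$x_v$ by~$-x_v+\sum_{w\sim v}x_w$ and keeps the others.
The adjacency matrix of~$\Gamma$ and the products of the reflections over~$V$ and over~$W$ thus have the form
\[
\Omega=\begin{pmatrix}0&X\\X^\top&0\end{pmatrix},\qquad
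S_V=\begin{pmatrix}-I&X\\0&I\end{pmatrix},\qquad
S_W=\begin{pmatrix}I&0\\X^\top&-I\end{pmatrix}.
\]
The \emph{bipartite Coxeter transformation} is~$C=S_VS_W$. Its relation to~$\Omega$ is classical,
see A'Campo~\cite{ACampo} and McMullen~\cite{McMullen}.

\begin{lem}
\label{coxeter}
Let~$r$ be the spectral radius of~$\Gamma$, and let~$\rho>1$. Then~$C$ has spectral radius~$\rho$ if and only
if~$r^2=2+\rho+\rho^{-1}$.
\end{lem}

\begin{proof}
The matrices~$S_V$ and~$S_W$ are involutions with sum~$\Omega$. Hence~$C$ is conjugate to~$C^{-1}=S_WS_V$, and
\[ \Omega^2=2I+C+C^{-1}. \]
As~$z$ runs through the eigenvalues of~$C$, the number~$2+z+z^{-1}$ therefore runs through those
of~$\Omega^2$, which lie in~$[0,r^2]$ and include~$r^2$. Values in~$[0,4]$ come from unimodular~$z$, and values
above~$4$ from pairs of eigenvalues~$z,z^{-1}$ with~$z>1$. The lemma follows, since~$2+z+z^{-1}$ is strictly
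increasing for~$z\ge1$.
\end{proof}

\subsection{Multicurves and Thurston's construction}

\noindent
Let~$\alpha$ and~$\beta$ be multicurves on a closed connected oriented surface, that is, finite disjoint unions of
essential simple closed curves. We call~$(\alpha,\beta)$ a \emph{filling pair} if the two intersect minimally and
cut the surface into discs. Its \emph{intersection matrix} is the symmetric integer matrix of geometric
intersection numbers, indexed by all the components of~$\alpha$ and of~$\beta$. Write~$T_\alpha$ and~$T_\beta$
for the products of the positive Dehn twists along the components of~$\alpha$ and~$\beta$, respectively.
As in~\cite{LP}, components may be parallel, which accounts for higher powers of twists. The surface may also be a
torus, but see Remark~\ref{genus}.

\begin{thm}[Thurston~\cite{Thurston}; see also~\cite{Leininger}]
\label{thurston}
Let~$r$ be the spectral radius of the intersection matrix of a filling pair~$(\alpha,\beta)$. Then
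\[
T_\alpha\mapsto\begin{pmatrix}1&r\\0&1\end{pmatrix},\qquad
T_\beta\mapsto\begin{pmatrix}1&0\\-r&1\end{pmatrix}
\]
defines a homomorphism~$\langle T_\alpha,T_\beta\rangle\to\mathrm{PSL}(2,\mathbf{R})$. A mapping class with
image~$\pm M$ is pseudo-Anosov if and only if~$|\operatorname{tr}M|>2$, and its stretch factor~$\rho>1$ is then
determined by~$\rho+\rho^{-1}=|\operatorname{tr}M|$.
\end{thm}

\noindent
These are the pseudo-Anosov maps meant in condition~(b). Graphs give rise to filling pairs by a standard
glueing of annuli, used also in~\cite{Pankau, LP}.

\begin{lem}
\label{surface}
The adjacency matrix of a connected bipartite graph~$\Gamma$ with at least one edge is the intersection matrix
of a filling pair.
\end{lem}

\begin{proof}
Take a unit square for every edge of~$\Gamma$. For each~$v\in V$, order the squares of the edges at~$v$
cyclically and glue them, right side to left side, into a horizontal annulus. For each~$w\in W$, glue the squares of
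the edges at~$w$ in the same way, top to bottom, into a vertical annulus. Every side is glued once, by a translation,
so we get a closed oriented surface. It is connected because~$\Gamma$ is.
\medskip

\noindent
Let~$\alpha$ and~$\beta$ consist of the horizontal and the vertical core curves, respectively. Two core curves
cross once if their vertices are adjacent, and are disjoint otherwise. Intersection numbers modulo two are
homotopy invariant and every curve crosses another, so the curves are essential and intersect minimally.
They cut the surface into discs, one around each vertex of the tiling by squares.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}
We go from~(a) to~(c), then to~(b), and back to~(a).
\medskip

\noindent
\emph{(a) implies (c)}: Proposition~\ref{graph} provides a bipartite graph with spectral
radius~$r=\lambda^k+\lambda^{-k}$. As~$r^2=2+\lambda^{2k}+\lambda^{-2k}$, its bipartite Coxeter transformation has
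spectral radius~$\lambda^{2k}$ by Lemma~\ref{coxeter}.
\medskip

\noindent
\emph{(c) implies (b)}: By Lemma~\ref{coxeter}, the spectral radius~$r$ of the diagram
satisfies~$r^2=2+\lambda^k+\lambda^{-k}$. Apply Lemma~\ref{surface} to a connected component with spectral
radius~$r$. In Theorem~\ref{thurston}, the product~$T_\alpha T_\beta$ is represented by a matrix of
trace~$2-r^2=-(\lambda^k+\lambda^{-k})$. It is therefore pseudo-Anosov with stretch factor~$\lambda^k$.
\medskip

\noindent
\emph{(b) implies (a)}: The two matrices in Theorem~\ref{thurston} lie in~$\mathrm{SL}(2,\mathbf{Z}[r])$,
so~$\lambda^k+\lambda^{-k}=p(r)$ for some integer polynomial~$p$. Let~$\mu=\tau(\lambda)$ be a Galois conjugate
of~$\lambda$, where~$\tau$ is an automorphism of~$\overline{\mathbf{Q}}$. Like~$r$, the number~$\tau(r)$ is an
eigenvalue of the intersection matrix, and hence it is real. Thus~$\mu^k+\mu^{-k}=p(\tau(r))$ is real, which means
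that~$\mu^k\in\mathbf{S}^1\cup\mathbf{R}$. Lemma~\ref{roots} gives~$\mu\in\mathbf{S}^1\cup\mathbf{R}$. \qed
\medskip

\noindent
The comparison of~$C$ with~$T_\alpha T_\beta$ in the second implication is due to Leininger~\cite{Leininger}.
The argument that~$p(r)$ is totally real is the usual one, see Hubert and Lanneau~\cite{HuLa}
and~\cite[Section~2]{Pankau}.

\begin{remark}
\label{genus}
The surface in~(b) can be chosen of genus at least two. Take~$k$ in Step~3 so large that all vertex degrees are
at least three. In Lemma~\ref{surface}, let~$h$ and~$u$ send each square to its right and upper neighbour,
respectively. If these permutations do not commute, there is a cone angle greater than~$2\pi$, and the genus is
at least two. If they commute, reverse the cyclic order at one vertex~$v\in V$, which changes~$h$ to~$h'$. For a
square~$q$ at~$v$, the square~$u(q)$ is not at~$v$, so~$uh'(q)=h^{-1}u(q)\ne hu(q)=h'u(q)$, and we are in the first case.
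\end{remark}

\end{document}
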